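# Hilbert space representations of the cross product of $U_q(\mathfrak{su}_{n,1})$ with the quantum ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmüdgen and Wagner classified the well-behaved representations of the cross product of $U_q(\mathfrak{su}_{1,1})$ with the quantum disc. We solve this problem for the quantum ball in every dimension. We also determine all invariant positive functionals on the compactly supported functions, both inside and outside the ball, and decompose their Heisenberg representations.

## 1. Introduction

**Known results.** Schmüdgen and Wagner [SW] found nine series of representations of the cross product of $U_q(\mathfrak{su}_{1,1})$ with the quantum disc. They also constructed invariant positive functionals and identified the associated Heisenberg representations. Their other examples, and the Podleś spheres of [SW2], are likewise of rank one.

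In higher rank, the following is known.

- The representations of the quantum ball algebra alone were classified by Pusz–Woronowicz [PW] and Kürsten–Wagner [KW]. Those of $U_q(\mathfrak u_{n,1})$ alone are treated in [GIK].
- The invariant integral on the interior of the ball is due to Shklyarov, Sinel'shchikov and Vaksman [SSV]; see [SZ] for uniqueness. Further invariant quantum traces are constructed in [KW] and [BS].
- De Commer [DC] studied unitary highest weight modules over a family of algebras containing the algebra $B$ used below.

To my knowledge, the representations of the cross product had not been classified for any ball of dimension $n\ge2$.

**New results.** Theorem A gives this classification for all $n$, including the representations in which the coordinates are unbounded. Theorem B determines all invariant positive functionals and decomposes their Heisenberg representations. We do not treat the other algebras of [SW].

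**Method and credits.** We show that the cross product is generated by two commuting quantum balls and $U_q(\mathfrak u_n)$. This extends the decoupling of [SW] and uses the cogroupoid of [DC]. We then adjoin the two balls one at a time, applying the same proposition twice.

That proposition uses Hecke operators on a functor, as in [CR], the seminormal form [We], and the orbit analysis familiar from [DS]. The polynomial $Q$ below is an analogue of the central generating function of [HO]. The determinant in §6 is the interlacing determinant used in [Wa]. Standard facts on $U_q(\mathfrak{gl}_n)$ are taken from [KS].

## 2. Statement of the results

Throughout, $0<q<1$, $\Lambda=q^{2\mathbb Z}$, and Hilbert spaces are separable.

### The algebras

For $\epsilon,\epsilon'\in\{0,1\}$, let $U^{\epsilon\epsilon'}$ be the $*$-algebra generated by commuting invertible hermitian elements $K_1,\dots,K_n$ and by $E_1,\dots,E_n$. Put $K_{n+1}=(K_1\cdots K_n)^{-1}$ and $k_i=K_iK_{i+1}^{-1}$. Let $(c_{ij})$ be the Cartan matrix of type $A_n$. The relations are $K_jE_i=q^{\delta_{ji}-\delta_{j,i+1}}E_iK_j$, the quantum Serre relations for the $E_i$, and
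$$E_j^*E_i-q^{c_{ij}}E_iE_j^*=\delta_{ij}(1-q^2)\begin{cases}k_i^2-1,&i<n,\\ \epsilon-\epsilon'k_n^2,&i=n.\end{cases}$$
With $\Delta K_i=K_i\otimes K_i$ and $\Delta E_i=E_i\otimes1+k_i\otimes E_i$, the algebra $U=U^{11}$ is the Hopf $*$-algebra $U_q(\mathfrak{su}_{n,1})$. Omitting $E_n$ gives $L=U_q(\mathfrak u_n)$, which contains $L_0=U_q(\mathfrak{su}_n)$.

The vector representation $V$ of $L$ has an orthonormal basis $e_1,\dots,e_n$ with $K_je_i=q^{\delta_{ij}}e_i$ and $E_ie_j=(q^{-1}-q)\delta_{j,i+1}e_i$.

The quantum ball $X$ is the $*$-algebra with generators $z_1,\dots,z_n$ and relations
$$\begin{gathered}z_iz_j=qz_jz_i\quad(i<j),\qquad z_i^*z_j=qz_jz_i^*\quad(i\ne j),\\ z_i^*z_i=q^2z_iz_i^*+(1-q^2)\Big(1-\sum_{j>i}z_jz_j^*\Big).\end{gathered}\tag{1}$$
It is a domain with basis $z^\alpha z^{*\beta}$, and it is a $U$-module $*$-algebra [SSV, KW]. In our normalization, $L$ acts on the $z_i$ as on the $e_i$, and
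$$E_n\triangleright f=z_nf-(k_n\triangleright f)z_n,\qquad E_n^*\triangleright f=z_n^*f-(k_n\triangleright f)z_n^*.\tag{2}$$
The element $y=1-\sum z_iz_i^*$ is $L$-invariant and satisfies $yz_i=q^2z_iy$.

We study $\mathcal C=X\rtimes U$. Put $F_i=q^{-1}k_i^{-1}E_i^*$, and define in $\mathcal C$
$$w_n=q^{-1}k_n^{-1}(E_n^*-z_n^*),\qquad w_i=\frac{F_iw_{i+1}-q^{-1}w_{i+1}F_i}{q^{-1}-q},\qquad y'=1-\sum_iw_iw_i^*.$$

**Definition.** A $*$-representation of $\mathcal C$ on a pre-Hilbert space is *well-behaved* if:

- **(W1)** the $K_i$ are positive, and every vector generates a finite-dimensional $L_0$-module;
- **(W2)** every vector $\psi$ has finite growth rate $\limsup_m\|G^m\psi\|^{1/m}$ for $G=K_{n+1}^{\pm1},y,y'$.

Condition (W2) replaces the self-adjointness and strong commutation assumptions of [SW]. Equivalence, irreducibility and direct integrals are made precise in §3. A representation is *integral* if the $K_i$ are diagonalizable with eigenvalues in $q^{\mathbb Z}$.

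### The parameters

Let $\Omega=\Omega^n$ be the set of tuples $x=(x_1<\dots<x_n)$ with $x_2,\dots,x_n\in\Lambda$ and $x_1\in\Lambda\cup(-\infty,0]$. Let $\Omega_+$ be the subset where $x_1>0$. Write $\hat x_p=q^{-2}x_p$, and let $T_p$ multiply the $p$th coordinate by $q^2$.

A *node* is a pair $\xi=(x,Q)$, where $x\in\Omega$ and $Q$ is a real polynomial such that

- $\deg Q\le n$ and $Q(0)=1$, if $x_1\ne0$;
- $\deg Q\le n-1$, if $x_1=0$.

If $x_p\neq0$, put
$$T_p\xi=(T_px,Q),\qquad b_p(\xi)=Q(\hat x_p)\prod_{j\ne p,\ x_j\neq0}(1-x_p/x_j)^{-1}.\tag{3}$$
If $x_1=0$, put $T_1\xi=(x,q^2Q)$ and $b_1(\xi)=1-Q(0)$.

A *$Q$-string* is a connected component of the graph on $\mathbb R\setminus\{0\}$ that joins $u$ to $q^2u$ whenever $Q(u)\ne0$. For $\nu\in\Omega^k$, put
$$Q_\nu(u)=\prod_j(1-\nu_ju),\qquad J(\nu)=\{x\in\Lambda^k:\ \nu_1<x_k^{-1}\le\nu_2<\dots\le\nu_k<x_1^{-1}\}.$$

For $n\ge2$, consider the following sets $O$ of nodes.

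**(I) Interior.** $O=J(\nu)\times\{Q_\nu\}$, for any $\nu\in\Omega^n$.

**(II) Exterior.** $O=J_1\times\dots\times J_n\times\{Q\}$, where $J_1<0<J_2<\dots<J_n$ are $Q$-strings and $J_2,\dots,J_n\subset\Lambda$. The numbers $m_r=\min J_r$, $r\ge3$, are then roots of $Q$, so
$$Q(u)=R(u)\prod_{r\ge3}(1-u/m_r),\qquad \deg R\le2,\quad R(0)=1.$$
We require $R(u)>0$ at every point $u\in\bigcup_rJ_r$ that is not a root of $Q$.

**(III) Boundary.** Here $x=(0,x')$, and there are three families.

- **(a)** $O=\{(x,\tau Q_\nu):x'\in J(\nu),\ \tau\in q^{2\mathbb N_0}\}$, for any $\nu\in\Omega^{n-1}$.
- **(b)** Choose $A\in(q^2,1]$ and $m_2<\dots<m_n$ in $\Lambda\cup\{0\}$, and put $m_{n+1}=\infty$. Then $O$ consists of the nodes with $m_r\le x_r<m_{r+1}$ for $r\ge2$ and
$$Q=\tau(u-m_2)\prod_{r\ge3}(1-u/m_r),\qquad\tau\in A\Lambda.$$
- **(c)** $O=\{(x,0)\}$, a single node.

We label the irreducible $L$-module of highest weight $\lambda\in\mathbb Z^n$ as $V_\ell$, where $\ell_r=q^{2(\lambda_r-r)}$. Thus $\ell$ runs through $\Omega_+$.

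**Theorem A.**

1. Every well-behaved representation of $\mathcal C$ is of type I and is a direct integral of irreducible well-behaved representations.
2. Every irreducible one arises from a unique integral one by multiplying $K_1,\dots,K_n$ by a unique $\theta\in(q,1]$, keeping all $z_i,w_i$ and $E_1,\dots,E_{n-1}$ fixed.
3. For $n\ge2$, the integral irreducible ones are, without repetition, one representation $\pi_O$ for each $O$ in (I), (II), (IIIa), (IIIb), and a circle of representations for each $O$ in (IIIc).
4. The restriction of such a representation to $X\rtimes L$ is $\bigoplus_{(x,Q)\in O}W_x$. Here $W_x=\bigoplus_{\ell\in J(x)}V_\ell$ is irreducible, and $y=q^{-2n}\prod_jx_j\ell_j$ on $V_\ell$. The only nonzero reduced matrix elements of $(w_1,\dots,w_n)$ go from $T_p^{-1}\xi$ to $\xi$, and they have modulus $b_p(\xi)^{1/2}$.

The condition in (II) is automatic when $R$ has no real roots. This gives a continuous series with no counterpart for the disc.

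For $n=1$ the same proof applies. Family (I) is unchanged. Family (II) consists of $Q=1-\nu u$ together with a negative string on which $Q\ge0$. In (III), the constant $Q$ runs through $q^{2\mathbb N_0}$, $-A\Lambda$ or $\{0\}$. Sorted by the signs of $y$ and $y'$, these are the nine series of [SW] with $K>0$. Taking $\theta<0$ gives the other sign.

### Invariant functionals

Let $\mathcal F=X\otimes_{\mathbb C[y]}C_c(\mathbb R\setminus\{0\})$, with product and involution determined by $f(y)z_i=z_if(q^2y)$ and $f(y)^*=\bar f(y)$. The functions $f(y)$ are $L$-invariant, and (2) makes $\mathcal F$ a $U$-module $*$-algebra. Let $\mathbb E:\mathcal F\to C_c(\mathbb R\setminus\{0\})$ be the projection onto the $L$-invariants (see §7).

As in [SW], an invariant positive functional $h$ has a *Heisenberg representation*. It acts on $\mathcal F$ modulo null vectors, with inner product $h(g^*f)$. The algebra $X$ acts by left multiplication and $U$ acts by $\triangleright$.

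For $Z=q^{2\mathbb N_0}$ or $Z=-A\Lambda$, put
$$h_Z(g)=\sum_{t\in Z}\varrho(t)\,\mathbb E(g)(t),\qquad\varrho(t)=|t|^{-n}\prod_{j=1}^{n-1}(1-q^{2j}t).$$
Also put $x(t)=(q^{2n+2}t,q^{2n},q^{2n-2},\dots,q^4)$ and $Q_0(u)=\prod_{j=1}^n(1-q^{-2j}u)$.

**Theorem B.** The $U$-invariant positive functionals on $\mathcal F$ are exactly
$$h=c\,h_{q^{2\mathbb N_0}}+\int_{(q^2,1]}h_{-A\Lambda}\,d\mu_0(A),$$
where $c\ge0$ and $\mu_0$ is a finite positive Borel measure. The Heisenberg representation of $h_Z$ is the irreducible representation $\pi_O$ with $O=\{(x(t),Q_0):t\in Z\}$. That of $h$ is the corresponding direct integral, with multiplicity one.

## 3. Decoupling and reduction to discrete spectrum

The formulas for $\Delta$ define $*$-homomorphisms $U^{\epsilon\epsilon'}\to U^{\epsilon\epsilon''}\otimes U^{\epsilon''\epsilon'}$. The formulas
$$S(K_i)=K_i^{-1},\qquad S(E_i)=-k_i^{-1}E_i,\qquad S(E_i^*)=-k_i^{-1}E_i^*$$
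define antihomomorphisms $U^{\epsilon\epsilon'}\to U^{\epsilon'\epsilon}$. These maps satisfy the coassociativity and antipode identities [DC, §1].

Put $B=U^{10}$ and $B'=U^{01}$. A check on generators shows that $\omega(K_i)=K_i^{-1}$, $\omega(E_i)=F_i$ defines a $*$-isomorphism $\omega:B\to B'$. On $L$ it is an involution that reverses the coproduct.

**Proposition 1.** The assignment $E_n\mapsto z_n$ identifies $B$ with $X\rtimes L$. Put $X'=\omega(X)$. Then $\mathcal C$ is the universal $*$-algebra generated by $B$ and $B'$, with their copies of $L$ identified and with $X$ commuting with $X'$. Under this identification, $w_i=\omega(z_i)$.

*Proof.* In $X\rtimes L$ we have
$$(q^{-1}-q)z_i=E_iz_{i+1}-q^{-1}z_{i+1}E_i.\tag{4}$$
The relations of $B$ hold for $z_n$ because $E_i^*\triangleright z_n=0$ for $i<n$, $E_i\triangleright z_n=0$ for $i<n-1$, $E_{n-1}^2\triangleright z_n=0$, and $z_{n-1}z_n=qz_nz_{n-1}$. So there is a surjection $B\to X\rtimes L$.

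Let $N$ be the subalgebra of $X\rtimes L$ generated by the $z_i$ and $E_1,\dots,E_{n-1}$. It is a quotient of $U_q^+(\mathfrak{sl}_{n+1})$. By the PBW theorem the two algebras have weight spaces of the same dimensions, so they are isomorphic. Multiplication $N\otimes\mathbb C[K_i^{\pm1}]\otimes N^*\to X\rtimes L$ is bijective, and the corresponding products span $B$. Hence $B\cong X\rtimes L$.

Using $\Delta:U\to B\otimes B'$, let $U$ act on $B$ by $u\triangleright g=u_{(1)}gS(u_{(2)})$. On $X$ this is the given action, by (2). The antipode identity shows that
$$\phi:B\rtimes U\to B\otimes B',\qquad g\cdot u\mapsto gu_{(1)}\otimes u_{(2)}$$
is a $*$-homomorphism. It is injective, with left inverse $g\otimes g'\mapsto gS(g'_{(1)})\cdot g'_{(2)}$, where now $\Delta:B'\to B'\otimes U$.

We have $\phi(w_n)=1\otimes\omega(z_n)$. Applying $\omega$ to (4) gives $\phi(w_i)=1\otimes\omega(z_i)$ for all $i$. Since $E_n=z_n+qw_n^*k_n$ in $\mathcal C$, the algebra $\phi(\mathcal C)$ is generated by $X\otimes1$, $\Delta(L)$ and $1\otimes X'$. These satisfy the stated relations.

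The universal algebra is spanned by $XLX'$. The map $f\otimes l\otimes f'\mapsto fl_{(1)}\otimes l_{(2)}f'$ is injective, because $B=X\otimes L$ and $B'=L\otimes X'$ as vector spaces. So there are no further relations. ∎

In particular, the rescaling in Theorem A(2) is an automorphism of $\mathcal C$.

**Lemma 2.** In a well-behaved representation, the closures of $K_{n+1},y,y'$ are self-adjoint. They commute strongly with each other and with the $L_0$-isotypic projections.

Let $H_N$ be the subspace on which $K_{n+1}^{\pm1},y,y'$ have spectrum in $[-N,N]$ and only $L_0$-types of dimension at most $N$ occur. The representation extends canonically to $\bigcup_NH_N$, and each element of $\mathcal C$ is bounded on each $H_N$.

*Proof.* Let $\mathcal D_N$ be the space of vectors whose four growth rates, and the dimensions of whose $L_0$-types, are at most $N$. Let $G$ be one of the four operators. Iterating the Cauchy–Schwarz inequality gives $\|G\psi\|\le N\|\psi\|$ on $\mathcal D_N$.

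Every generator $g$ of $L$, $X$ or $X'$ satisfies $Gg=\kappa gG$ for some $\kappa>0$. Therefore
$$\|G^mg\psi\|^2\le\kappa^{2m}\|g^*g\psi\|\,\|G^{2m}\psi\|.$$
Also, $g$ changes $L_0$-types at most by tensoring with an $n$-dimensional module. Thus $g\mathcal D_N\subset\mathcal D_{N'}$ for some $N'$, and $\mathcal D_N$ is invariant under $L$, $y$ and $y'$.

The elements of $L$ are bounded on $\mathcal D_N$, since $K_i^nK_{n+1}\in L_0$ for $i\le n$. So are the $z_i$ and $z_i^*$, because
$$\sum_i\|z_i^*\psi\|^2=\langle(1-y)\psi,\psi\rangle,\qquad\|z_i\psi\|^2\le\|\psi\|^2+\|z_i^*\psi\|^2.$$
The same holds for the $w_i$ and $w_i^*$.

Hence the representation extends to $\bigcup_N\overline{\mathcal D_N}$. On each $\overline{\mathcal D_N}$ the four operators are bounded, self-adjoint and commuting, which proves the first assertions. The enlarged domain is stable under their spectral projections, so it meets each $H_N$ densely. Applying the same estimates once more gives the extension. ∎

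We always use this domain, and equivalence means unitary equivalence on it. Let $p_N$ be the projection onto $H_N$. Irreducibility, type and direct integrals refer to the von Neumann algebra $\mathcal N$ generated by all $gp_N$, $g\in\mathcal C$.

The defining conditions of a well-behaved representation amount to countably many relations among these bounded operators. They pass to almost every fibre of the central decomposition of $\mathcal N$. **It therefore suffices to classify the factorial representations.**

The spectral projections of $y$ and $y'$ for $\Lambda$-invariant Borel sets are central in $\mathcal N$. So are those of $K_1$ for $q^{\mathbb Z}$-invariant sets. In a factorial representation, each of $y,y'$ is thus diagonalizable with eigenvalues in a single $\Lambda$-orbit. Likewise, $K_1$ has eigenvalues in $\theta q^{\mathbb Z}$ for a unique $\theta\in(q,1]$. By (W1), the same holds for $K_2,\dots,K_n$. After rescaling, the representation is integral.

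## 4. The graph of nodes

Join $T_p^{-1}\xi$ to $\xi$ by an edge if both are nodes and $b_p(\xi)\ne0$. Call $\xi=(x,Q)$ *positive* if $b_p(\xi)\ge0$ for every $p$, with equality whenever $T_p^{-1}x\notin\Omega$. Call a connected component *admissible* if all its nodes are positive.

For $x\in\Omega$, the tuple $T_p^{\pm1}x$ lies outside $\Omega$ only when two of its coordinates coincide. If $p\ne s$ and $x,T_px,T_sx\in\Omega$, then $T_pT_sx\in\Omega$.

**Lemma 3.** For fixed $x$, the map $Q\mapsto(b_1,\dots,b_n)$ is an affine bijection onto $\mathbb R^n$. If $\xi$ and $T_s\xi$ are nodes, then, writing $b_p=b_p(\xi)$,
$$\begin{aligned}b_p(T_s\xi)&=\frac{x_s-x_p}{x_s-\hat x_p}\,b_p\qquad(p\ne s),\\ b_s(T_s\xi)&=(1-q^2)\Big(1-\sum_{p\ne s}\frac{x_sb_p}{x_s-\hat x_p}\Big)+q^2b_s.\end{aligned}\tag{5}$$
Moreover, $T_s$ multiplies $1-\sum_pb_p$ by $q^2$.

*Proof.* Put $P=Q\prod_p(-\hat x_p)$ if $x_1\ne0$, and $P=uQ\prod_{p\ge2}(-\hat x_p)$ if $x_1=0$. By partial fractions, the definition of the $b_p$ is equivalent to
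$$P(u)=\prod_p(u-\hat x_p)\cdot\Big(1-\sum_p\frac{u\,b_p}{u-\hat x_p}\Big).\tag{6}$$
This gives the bijection. In both cases $T_s$ multiplies $P$ by $q^2$, and $1-\sum b_p$ is the coefficient of $u^n$ in $P$.

Let $g(u)=1-\sum_{p\ne s}ub_p/(u-\hat x_p)$, and define $\tilde g$ in the same way from the right sides of (5). By (6), formula (5) amounts to
$$(u-x_s)\tilde g(u)=(q^2u-x_s)g(u)+(1-q^2)u\,g(x_s).$$
This follows term by term from
$$\frac{(u-x_s)(x_s-x_p)}{(u-\hat x_p)(x_s-\hat x_p)}=\frac{q^2u-x_s}{u-\hat x_p}+\frac{(1-q^2)x_s}{x_s-\hat x_p}.\qquad∎$$

**Lemma 4.** The admissible components are exactly the sets listed in §2. Each one with $Q\ne0$ is isomorphic to a product of intervals in $\mathbb Z^n$, with $T_p$ as the $p$th unit step.

*Proof.* Let $\xi$ be positive and $x_p\ne0$. There is an edge to $T_p^{-1}\xi$ exactly when $Q(\hat x_p)\neq0$. There is an edge to $T_p\xi$ exactly when $Q(x_p)\ne0$. For the latter, note that $T_px\notin\Omega$ means $x_p=\hat x_{p-1}$, and then positivity forces $b_{p-1}=0$, that is, $Q(x_p)=0$.

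Thus, in an admissible component, the nonzero coordinates $x_p$ range independently over $Q$-strings $J_p$, which are disjoint and increasing. If $x_1=0$, the polynomial is also rescaled independently, with an edge from $Q$ to $q^{-2}Q$ unless $Q(0)=1$. This proves the product statement.

Conversely, such a product of nodes is a component. By (3), positivity in direction $p$, for $x_p\ne0$, means
$$(-1)^{\#\{j<p\,:\,x_j>0\}}Q(u)>0\quad\text{for every }u\in J_p\text{ with }Q(u)\ne0.\tag{7}$$
A positive string that is bounded away from $0$ has a root of $Q$ as its minimum. If a positive string $J$ is bounded above, then $q^{-2}\max J$ is a root.

*Case $x_1>0$.* The numbers $m_r=\min J_r$, $r\ge2$, are roots, so $Q=(1-\kappa u)\prod_{r\ge2}(1-u/m_r)$ with $\kappa$ real. Condition (7) says that $1-\kappa u>0$ at the points in question. For $\kappa\le0$ this is automatic.

For $\kappa>0$ it forces $J_n$ to be bounded. Then $1/\kappa=q^{-2}\max J_n$ lies in $\Lambda$ and exceeds every $m_r$, and this is also sufficient. Taking $\nu=(\kappa,m_n^{-1},\dots,m_2^{-1})$ gives (I).

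*Case $x_1<0$.* After dividing by $\prod_{r\ge3}(1-u/m_r)$, condition (7) becomes the condition in (II).

*Case $x_1=0$.* If $Q=0$, then $b=(1,0,\dots,0)$. The component is one node with a loop, which is (IIIc).

Otherwise, positivity in direction $1$ says that $Q(0)\le1$ throughout the component. If $Q(0)>0$, it must therefore run through $q^{2\mathbb N_0}$. The remaining conditions are those of the first case for $n-1$, giving (IIIa).

If $Q(0)\le0$, all multiples $\Lambda Q$ occur. Write $Q=R\prod_{r\ge3}(1-u/m_r)$ with $\deg R\le1$, so that (7) requires $R>0$.

- If $R(0)<0$, then $J_2$ is bounded away from $0$. Hence $R=\tau(u-m_2)$ with $m_2=\min J_2$ and $\tau>0$.
- If $R(0)=0$, then $R=\tau u$ and $J_n$ is unbounded, so $\tau>0$.

In both situations (7) holds, and we obtain (IIIb). For $n=1$, the last two cases follow directly from (7) and $Q(0)\le1$. ∎

## 5. Adjoining one quantum ball

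Let $\Sigma$ be the set of $x\in\Omega$ whose first coordinate lies in a fixed $\Lambda$-orbit. It is countable. Consider a category of representations consisting of all Hilbert sums of pairwise inequivalent irreducibles $M_x$, $x\in\Sigma$, with bounded intertwiners as morphisms.

Let $\Phi$ be an endofunctor given by tensoring with a finite-dimensional Hilbert space. Let $\sigma$ be a self-adjoint natural endomorphism of $\Phi^2$ satisfying the braid relation and $(\sigma-q)(\sigma+q^{-1})=0$. Assume:

- **(H1)** $\Phi M_x\cong\bigoplus_{r:\,T_rx\in\Sigma}M_{T_rx}$.
- **(H2)** The natural endomorphism $Y$ of $\Phi$ that equals $x_r$ on the $r$th summand satisfies $Y_{\Phi M_x}=\sigma\,\Phi(Y_{M_x})\,\sigma$.
- **(H3)** If $x_1=0$, then $\sigma=q$ on the summand $M_x$ of $\Phi^2M_x$.

An *oscillator* is a countable family of objects $H^\eta$, indexed by real numbers, with morphisms $a:\Phi H^\eta\to H^{q^2\eta}$ such that $aa^*=1-\eta$ on $H^\eta$ and
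$$a\,\Phi(a)\,\sigma=q\,a\,\Phi(a),\qquad a^*a=1-q^2+q\,\Phi(a)\,\sigma\,\Phi(a)^*.\tag{8}$$

**Proposition 5.** Every oscillator carries a canonical projection-valued measure on the nodes over $\Sigma$, concentrated on the admissible components. Moreover:

1. For each admissible $O$ with $Q\neq0$, there is an irreducible oscillator on $\bigoplus_{(x,Q)\in O}M_x$. Every oscillator concentrated on $O$ is a multiple of it.
2. Oscillators concentrated on a component with $Q=0$ correspond to single unitary operators.
3. An oscillator whose endomorphism algebra is a factor is concentrated on one component.

*Proof.* **Step 1: the matrix of $\sigma$.** Fix unitaries in (H1). The summands of $\Phi^2M_x$ correspond to the paths $[p,s]:x\to T_px\to T_sT_px$ in $\Sigma$. Two different paths have the same endpoint only if they are $[p,s]$ and $[s,p]$.

Rewrite (H2) as $\sigma\Phi(Y)=Y_\Phi(\sigma-q+q^{-1})$ and compare diagonal entries. Together with (H3), this gives $\sigma[p,p]=q[p,p]$. For $p\ne s$ it gives
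$$\sigma[p,s]=\frac{(q-q^{-1})x_s}{x_s-x_p}[p,s]+\beta_{ps}(x)[s,p].$$
We set $\beta_{ps}(x)=0$ unless both paths exist. Put
$$\rho_{ps}(x)=\frac{x_s-q^2x_p}{x_s-x_p}.$$
When both paths exist, $\rho_{ps}$ and $\rho_{sp}$ are positive. Self-adjointness and the quadratic relation then give
$$\beta_{sp}=\overline{\beta_{ps}},\qquad q^2|\beta_{ps}|^2=\rho_{ps}\rho_{sp}.\tag{9}$$
For distinct $p,r,s$, the matrix entry of the braid relation from $[p,r,s]$ to $[s,r,p]$ is
$$\beta_{pr}(x)\beta_{ps}(T_rx)\beta_{rs}(x)=\beta_{rs}(T_px)\beta_{ps}(x)\beta_{pr}(T_sx).\tag{10}$$

**Step 2: reduced relations.** Write $H^\eta=\bigoplus_xM_x\otimes H^\eta_x$, with $H_x^\eta=0$ for $x\notin\Sigma$. By Schur's lemma, $a$ is given by operators $t_s:H_x^\eta\to H^{q^2\eta}_{T_sx}$, its *reduced matrix elements*. Put $\mathbf b_p=t_pt_p^*$, so that $aa^*=\sum_p\mathbf b_p$.

The operator $\Phi(a)$ applies $t_p$ to the summand $[p,s]$. Therefore (8) is equivalent to the following relations on $H_x^\eta$. For $p\ne s$,
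$$\rho_{ps}(x)\,t_st_p=q\beta_{ps}(x)\,t_pt_s,\qquad t_p^*t_s=q\beta_{ps}(T_p^{-1}x)\,t_st_p^*.\tag{11}$$
For $T_sx\in\Sigma$,
$$t_s^*t_s=(1-q^2)\Big(1-\sum_{p\ne s}\frac{x_s\mathbf b_p}{x_s-\hat x_p}\Big)+q^2\mathbf b_s.\tag{12}$$

Let $T_sx\in\Sigma$ and $p\ne s$. Using both relations in (11), we get
$$\mathbf b_pt_s=q\beta_{ps}(T_p^{-1}x)\,t_pt_st_p^*=\frac{x_s-x_p}{x_s-\hat x_p}\,t_s\mathbf b_p.\tag{13}$$
All terms vanish if $T_p^{-1}x\notin\Sigma$. Thus $\mathbf b_p\mathbf b_s$ is a real multiple of $t_s\mathbf b_pt_s^*$. It is therefore self-adjoint, and so the $\mathbf b_p$ commute.

**Step 3: the spectral measure.** By Lemma 3, the joint spectral measures of the $\mathbf b_p$ define a projection-valued measure $\mathsf E$ on nodes. Compare (5) with (12), (13) and $\mathbf b_st_s=t_s(t_s^*t_s)$. For Borel sets $D$ we obtain
$$\mathsf E(T_sD)\,t_s=t_s\,\mathsf E(D),\qquad t_s^*t_s=\int b_s(T_s\xi)\,d\mathsf E(\xi),$$
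where the integrand is zero if $T_s\xi$ is not a node.

The polar parts of the $t_s$ therefore transport $\mathsf E$ unitarily along edges. In particular, they transport null sets in both directions. The nonpositive nodes form a null set, because $\mathbf b_p=t_pt_p^*$. There are only countably many words in the $T_p^{\pm1}$, so the union of the inadmissible components is null.

If $D$ is a Borel union of components, then $\mathsf E(D)$ is a central endomorphism of the oscillator. The class of $Q$ modulo multiplication by $\Lambda$ is constant on components. It defines a Borel map to a countably separated space, and this map has countable fibres. In the factorial case, $\mathsf E$ is thus concentrated on one fibre, and then on one component. This proves (3).

On a component with $Q=0$, the relations say exactly that $t_1$ is unitary and $t_2=\dots=t_n=0$. This proves (2).

**Step 4: existence and uniqueness.** Let $O$ be admissible with $Q\neq0$. By Lemma 4, it is the vertex set of a convex, hence contractible, cubical complex. By (9) and (10), the phases $\beta_{ps}/|\beta_{ps}|$ form a circle-valued 2-cocycle on this complex. Hence there are phases $\vartheta_s(\xi)$ on the edges such that, on every square,
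$$\vartheta_s(T_p\xi)\vartheta_p(\xi)=\frac{\beta_{ps}(x)}{|\beta_{ps}(x)|}\,\vartheta_p(T_s\xi)\vartheta_s(\xi).\tag{14}$$
Take an orthonormal vector $e_\xi$ for each $\xi\in O$, placed in degree $\eta=1-\sum_pb_p(\xi)$. Define
$$t_se_\xi=\vartheta_s(\xi)\,b_s(T_s\xi)^{1/2}e_{T_s\xi}$$
along edges, and $t_se_\xi=0$ otherwise. Then $\mathbf b_pe_\xi=b_p(\xi)e_\xi$. Consequently $aa^*=1-\eta$, the operator $a$ is bounded in each degree, and (12) follows from (5).

Since $O$ is a product of intervals, each instance of (11) either reads $0=0$ or concerns a square contained in $O$. Let $d_p,d_s$ be the squared moduli on the two edges leaving its initial vertex. By (5), the squared moduli on the opposite edges are $\rho_{ps}d_p$ and $\rho_{sp}d_s$. Hence both relations in (11) hold in modulus by (9), and in phase by (14).

An endomorphism of this oscillator commutes with $\mathsf E$, so it is diagonal. It is scalar because $O$ is connected.

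Finally, take any oscillator concentrated on $O$. Along each edge, $t_s$ is the scalar above times a unitary. By (11), these unitaries commute around every square. The complex is simply connected, so they identify all multiplicity spaces consistently with one Hilbert space. This proves (1). ∎

## 6. Proof of Theorem A

### The first ball

Define $\sigma$ on $V\otimes V$ by $\sigma(e_i\otimes e_i)=qe_i\otimes e_i$ and, for $i<j$,
$$\sigma(e_j\otimes e_i)=e_i\otimes e_j,\qquad\sigma(e_i\otimes e_j)=e_j\otimes e_i+(q-q^{-1})e_i\otimes e_j.$$
We use the following standard facts [KS, LR]. Tensor products of integral $L$-modules obey the classical Pieri rules. These modules have a braiding with $\sigma_{V,V}=\sigma$. The double braiding $\sigma_{V_\ell,V}\sigma_{V,V_\ell}$ acts on $V_{T_r\ell}\subset V\otimes V_\ell$ by $q^{2(\lambda_r-r+1)}=q^2\ell_r$.

Apply §5 with $\Sigma=\Omega_+$, $M_\ell=V_\ell$ and $\Phi=V\otimes-$. The Pieri rule gives (H1), and (H3) is vacuous. Since $q^2Y$ is the double braiding, the hexagon identities give (H2).

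Call a representation of $B$ *discrete* if it is a Hilbert sum of eigenspaces of $y$, each of which is a Hilbert sum of modules $V_\ell$. Put $a(e_i\otimes\psi)=z_i\psi$. The cross relations of $X\rtimes L$ say that $a$ is $L$-linear, and the matrix entries of (8) are exactly the relations (1). Thus the discrete representations are precisely the oscillators, with $\eta$ the eigenvalue of $y$.

By Proposition 5 and case (I) of Lemma 4, the irreducible ones are
$$W_\nu=\bigoplus_{\ell\in J(\nu)}V_\ell,\qquad\nu\in\Omega.$$
Comparing the coefficients of $u^n$ and of $u$ in (6) gives, on $V_\ell\subset W_\nu$,
$$y=q^{-2n}\prod_j\nu_j\ell_j,\qquad\sum_j\nu_j=\sum_p\frac{1-b_p}{\hat\ell_p}.\tag{15}$$
By the first formula, given $\ell$ and the eigenvalue of $y$, only countably many $\nu$ are possible. The spectral measure of a discrete representation is therefore atomic. Hence **every discrete representation of $B$ is a Hilbert sum of the $W_\nu$.**

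### The second ball

Let $\bar V$ be $V$ with the $L$-action twisted by $\omega$, and let $\bar\sigma$ be $\sigma$ conjugated by the flip. For a discrete representation $H$ of $B$, let $X$ act on the first factor of $H\otimes\bar V$, and let $L$ act through $\Delta$. This is again a discrete representation.

**Lemma 6.** For each $\Sigma$, the objects $M_x=W_x$, the functor $\Phi=-\otimes\bar V$ and the operator $\bar\sigma$ satisfy (H1)–(H3).

*Proof.* Write $V[v]=V_\ell$, where $v=(\ell_n^{-1},\dots,\ell_1^{-1})$. For $I\subset\{1,\dots,n\}$ put $T_I=\prod_{i\in I}T_i$. The Pieri rule says
$$V[v]\otimes{\textstyle\bigwedge^k}\bar V\cong\bigoplus_{|I|=k}V[T_Iv],$$
where tuples with repeated entries are omitted.

The multiplicity of $V[v]$ in $W_x$ is the indicator of $x_1<v_1\le x_2<\dots\le x_n<v_n$. This equals
$$\chi_x(v)=\det\big[\mathbf 1(x_i<v_j)\big]_{i,j}.$$
Indeed, each row consists of zeros followed by ones, and the determinant is nonzero only when row $i$ has exactly $i-1$ zeros. The determinant is defined for all tuples and vanishes if either tuple has a repeated entry.

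Expand $\det[\mathbf 1(x_i<v_j)+s\mathbf 1(q^2x_i<v_j)]$ by columns and by rows. The coefficient of $s^k$ gives
$$\sum_{|I|=k}\chi_x(T_I^{-1}v)=\sum_{|I|=k}\chi_{T_Ix}(v).$$
Hence the two sides of
$$W_x\otimes{\textstyle\bigwedge^k}\bar V\cong\bigoplus_{|I|=k,\ T_Ix\in\Omega}W_{T_Ix}\tag{16}$$
have the same finite $L$-multiplicities.

To deduce (16), observe from (15) that every constituent $W_{x'}$ of either side has $\prod x'_j=q^{2k}\prod x_j$. The difference operator $\nabla_jf(v)=f(T_j^{-1}v)-f(v)$ replaces column $j$ of $\chi_{x'}$ by $\mathbf 1(x'_i=v_j)$.

- If the product is positive, applying $\nabla_1\cdots\nabla_n$ to the $L$-multiplicity function recovers the multiplicity of each $W_{x'}$.
- Otherwise $x'_1\le0$. Then $\nabla_2\cdots\nabla_n$ recovers the multiplicity of each $(x'_2,\dots,x'_n)$, and the product determines $x'_1$.

This proves (16). The case $k=1$ is (H1). The case $k=2$ shows that $W_x$ does not occur in the $(-q^{-1})$-eigenspace of $\bar\sigma$, which is (H3).

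For (H2), let $\Gamma$ act on $V[v]$ by $\sum v_j=\sum\ell_j^{-1}$, and let $\Xi$ act on $W_x$ by $\sum x_j$. With $a$ the oscillator map of the first ball, the second formula in (15) says
$$\Xi_H=q^2\Gamma_H-\frac1{q^{-2}-1}\,a\big(\Gamma_{V\otimes H}-1\otimes\Gamma_H\big)a^*.\tag{17}$$
We use this on the $L$-finite vectors of finite sums of the $W_x$.

For a family of operators $N=(N_H)$, write $\partial N_H=N_{H\otimes\bar V}-N_H\otimes1$. Consider the identity
$$\partial N_{H\otimes\bar V}=\bar\sigma\,(\partial N_H\otimes1)\,\bar\sigma.\tag{18}$$
It holds for $N=\Gamma$ on all integral $L$-modules. Indeed, $\partial\Gamma$ equals $(q^2-1)v_r$ on $V[T_rv]\subset V[v]\otimes\bar V$. Twisting by $\omega$ reverses tensor products and sends $V[v]$ to $V_{\ell'}$ with $\ell'=q^{-2n-2}v$. So (18) for $\Gamma$ is (H2) for the first ball.

Apply this to both $H$ and $V\otimes H$. The oscillator map of $H\otimes\bar V$ is $a\otimes1$, and $a\otimes1\otimes1$ commutes with $\bar\sigma$ on the last two factors. Thus (17) shows that (18) holds for $N=\Xi$. By (H1), $\partial\Xi=(q^2-1)Y$. This proves (H2). ∎

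Now take an integral factorial well-behaved representation of $\mathcal C$. By §3, each eigenspace $H^\eta$ of $y'$ is a discrete representation of $B$. By (15), all their constituents lie in one set $\Sigma$. Put $a'(\psi\otimes e_i)=w_i\psi$.

By Proposition 1, the relations of $\mathcal C$ say precisely that $a'$ is a $B$-intertwiner satisfying (8) with $\bar\sigma$. So the representation is an oscillator in the setting of Lemma 6.

Conversely, such an oscillator gives a well-behaved representation on the algebraic sum of the joint eigenspaces of $y$, $y'$ and the $L$-isotypic projections. The intertwiners in the two descriptions are the same.

Proposition 5 and Lemma 4 now show that every factorial representation is a multiple of exactly one representation listed in Theorem A, and that all listed representations exist. Together with the reduction in §3, this proves Theorem A. ∎

## 7. Proof of Theorem B

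The $U$-action on $\mathcal F$ is the restriction of the adjoint action $u\triangleright g=u_{(1)}gS(u_{(2)})$ on the $B$-bimodule $\mathcal F\rtimes L$.

As an $L$-module, $X\cong\bigoplus_{k,l}\mathrm{Sym}^kV\otimes(\mathrm{Sym}^lV)^*$. By the Pieri rule, the trivial module occurs once for each $l=k$, and $V^*$ occurs once for each $l=k+1$. Counting by degree, the invariants of $X$ are $\mathbb C[y]$, and the highest weight vectors with the weight of $z_n^*$ are $\mathbb C[y]z_n^*$. In $\mathcal F$, the corresponding vectors are $f(y)$ and $f(y)z_n^*$.

**Invariance.** By the Riesz theorem, an $L$-invariant positive functional has the form $h(g)=\int\mathbb E(g)\,dm$ for a positive Radon measure $m$ on $\mathbb R\setminus\{0\}$. This measure vanishes on $(1,\infty)$, because
$$\int|f(t)|^2(1-t)\,dm=\sum_ih\big((z_i^*f)^*(z_i^*f)\big)\ge0.$$

The functional $g\mapsto h(E_n\triangleright g)$ vanishes on all weights except that of $z_n^*$. It also vanishes on $E_i^*\triangleright\mathcal F$ for $i<n$, since $E_nE_i^*$ is a multiple of $E_i^*E_n$. So it is zero exactly when it vanishes on all $f(y)z_n^*$. Invariance under $E_n^*$ then follows by taking adjoints.

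For $i<n$ we have
$$E_i\triangleright(z_{i+1}z_i^*)=(q^{-1}-q)(z_iz_i^*-q^{-2}z_{i+1}z_{i+1}^*).$$
Hence $\mathbb E(z_iz_i^*)=q^{-2}\mathbb E(z_{i+1}z_{i+1}^*)$. With $\kappa=(1-q^2)/(1-q^{2n})$, this gives
$$\mathbb E(z_nz_n^*)=q^{2n-2}\kappa(1-y),\qquad\mathbb E(z_n^*z_n)=\kappa(1-q^{2n}y).$$
By (2), $U$-invariance is therefore equivalent to
$$q^{2n}\int f(q^{-2}t)(1-t)\,dm(t)=\int f(t)(1-q^{2n}t)\,dm(t)\quad\text{for all }f.\tag{19}$$

Since $\varrho>0$ for $t\le1$, we can write $dm=\varrho\,d\mu$ with $\mu$ vanishing on $(1,\infty)$. We have
$$q^{2n}(1-q^2t)\varrho(q^2t)=(1-q^{2n}t)\varrho(t).$$
This function is positive for $t<q^{-2}$ and zero at $t=q^{-2}$. So (19) says that $\mu(q^2D)=\mu(D)$ for all Borel sets $D\subset(-\infty,q^{-2})\setminus\{0\}$. Equivalently, $\mu$ is $\Lambda$-invariant on the negative axis and equals $c\sum_{k\ge0}\delta_{q^{2k}}$ on the positive axis. This is the stated form of $h$.

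**Positivity.** Let $t<0$ or $t\in q^{2\mathbb N_0}$. The representation $W_{x(t)}$ contains the trivial module $V[(q^{2n},\dots,q^2)]$, on which $y=t$ by (15). Its unit vector defines the functional $g\mapsto\mathbb E(g)(t)$. This functional is therefore positive, and so is every $h$ in the theorem.

**Heisenberg representations.** Under $\phi$, the action of $\mathcal C$ on $\mathcal F$ is a restriction of the action $(g\otimes g')f=gfS(g')$. Thus $y'$ acts by right multiplication by $S\omega(y)$.

The antihomomorphism $S\omega$ sends $E_i$ to $-qE_i^*$ and $E_i^*$ to $-q^{-1}E_i$. By (4), $y$ is a real combination of words with equally many starred and unstarred letters. Hence $S\omega(y)=y^*=y$. Since the functions in $\mathcal F$ have compact support, the Heisenberg representation is well-behaved. It is also integral.

Take $h=h_Z$. For $t\in Z$, let $f_t$ be a function equal to $1$ at $t$ and to $0$ on the rest of $Z$. The Hilbert space is $\bigoplus_{t\in Z}\overline{Xf_t}$, and $y'=t$ on the $t$th summand. That summand has an $L$-invariant cyclic vector with state $\mathbb E(\cdot)(t)$, so it is $W_{x(t)}$.

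For $p\ge2$, the tuple $T_p^{-1}x(t)$ does not occur. Hence the node over $x(t)$ has $b_p=0$ for $p\ge2$ and $b_1=1-t$. By (3), these are the values for $Q_0$, so Lemma 3 gives $Q=Q_0$. These nodes form one component, each with multiplicity one. The representation is therefore $\pi_O$.

For general $h$, the natural map from $\mathcal F$ to the direct integral of these Hilbert spaces is an isometric intertwiner. Its range is dense in every fibre. The range is also stable under the diagonal operators given by continuous $\Lambda$-periodic functions of $y$, and these generate the diagonal algebra. Hence the range is dense. ∎
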